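# A short proof of the Bialy–Mironov theorem on centrally symmetric billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy and Mironov proved that a centrally symmetric $C^2$ billiard table is an ellipse if invariant curves foliate the region between the boundary of the phase cylinder and an invariant curve of 4-periodic orbits. Their proof rests on several pages of computation that end, unexpectedly, in Wirtinger's inequality. We prove the theorem, under the same hypotheses, without that computation. At a reflection, the squared angular momentum jumps by $K=(h^2)'(\psi)\sin2\delta$, where $h$ is the support function. A one-line identity and Stokes' theorem turn Hopf's inequality into $\iint(K_\psi^2-K_\delta^2)\le0$. By symmetry, this is Wirtinger's inequality reversed.

## 1. Introduction

Let $\gamma$ be a closed convex $C^2$ plane curve of positive curvature. Its billiard map $T$ acts on the phase cylinder $\mathbf A=\gamma\times(0,\pi)$. The second coordinate $\delta$ is the angle between the trajectory and the positively oriented tangent. A *rotational invariant curve* is a simple closed curve $\Gamma\subset\mathbf A$, assumed only continuous, that winds once around $\mathbf A$ and satisfies $T\Gamma=\Gamma$.

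**Theorem** (Bialy–Mironov [4, Theorem 1.1]). *Suppose that $\gamma$ is centrally symmetric and that $T$ has a rotational invariant curve $\alpha$ of rotation number $1/4$ consisting of 4-periodic orbits. Let $\mathcal A$ be the region between $\alpha$ and the boundary $\{\delta=0\}$. If $\mathcal A$ is foliated by rotational invariant curves, then $\gamma$ is an ellipse.*

### Previous work

Adapting a method of E. Hopf [7], Bialy [2] proved that the table is a disc if the whole cylinder is foliated. Wojtkowski [11] gave another proof.

The proof of the Theorem in [4] has three parts:

1. a Hopf-type inequality with carefully chosen weights;
2. a description of $\alpha$, which uses Aubry–Mather theory;
3. the evaluation of the resulting integral, which is nonlinear in the support function and its first two derivatives.

In the third part [4, §5.2], the integrand is split into three pieces. Each is expanded, symmetrized and integrated by parts. A change of unknown and a further integration by parts then produce Wirtinger's functional. The authors ask for a conceptual explanation of the cancellations.

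I know of no simpler proof in the literature. Bialy and Tsodikovich [5] made the same method quantitative, and Kaloshin, Koudjinan and Zhang [8] obtained a version for nearly symmetric tables. Two recent preprints [9] announce the near-boundary Birkhoff conjecture, with no symmetry assumption, for $C^\infty$ tables. They proceed through analyticity of the boundary and Newton schemes, and their statements do not cover $C^2$ tables. They are not used here.

### What is new

The contribution of this paper is the proof, not the statement.

* **The third part is eliminated.** Identity (4) below writes the Hopf integrand as a product $K_xK_y$ plus a Jacobian. It holds for any twist map with a generating function, and is reminiscent of the Pestov identity for geodesic flows [10]. The Jacobian integrates to zero by symmetry, and $K$ has separated variables. We never expand the Hopf integrand in terms of the support function. This answers the question in [4].
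* **Aubry–Mather theory is not needed.** A comparison of four iterates replaces it.
* **No measurable invariant line field is constructed.** We sum along each orbit before integrating.

We keep the generating function of [3], and the weights and the parallelogram property of [4]. Everything we need about them is proved below. Besides calculus and Parseval's identity, we use one classical result, which is also used in [4].

**Birkhoff's graph theorem** (see [6, Chapter I] and [1]). *Consider a $C^1$ twist diffeomorphism of an open annulus that preserves orientation, each end, and an area form of finite total area. Every rotational invariant curve of this map is a Lipschitz graph over the angular coordinate.*

## 2. Coordinates

Central symmetry is not used in Sections 2 and 3.

Put the origin inside $\gamma$ and let $\mathbf n(\psi)=(\cos\psi,\sin\psi)$. The support function $h>0$ of $\gamma$ is $C^2$. The point of $\gamma$ with outer normal $\mathbf n(\psi)$ is $h\mathbf n+h'\mathbf n'$, and the radius of curvature there is $h+h''>0$. An oriented line has coordinates $(x,p)$ if its direction is $\mathbf n'(x)$ and its equation is $\langle\,\cdot\,,\mathbf n(x)\rangle=p$. Thus $p$ is the angular momentum of a ball moving along it at unit speed.

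Regard a point $(\psi,\delta)\in\mathbf A$ as a reflection, with incoming line $(x,p)$ and outgoing line $(y,q)$. Both lines pass through $h\mathbf n+h'\mathbf n'$, so

$$
\begin{aligned}
x&=\psi-\delta, &\qquad p&=h(\psi)\cos\delta-h'(\psi)\sin\delta,\\
y&=\psi+\delta, & q&=h(\psi)\cos\delta+h'(\psi)\sin\delta .
\end{aligned}\tag{1}
$$

The billiard map is defined by

$$
x\circ T=y,\qquad p\circ T=q .
$$

Read with real-valued angles, these equations also fix a lift of $T$ to the strip $\mathbb R\times(0,\pi)$.

We use both $(\psi,\delta)$ and $(x,y)$ as coordinates, with

$$
\partial_x=\tfrac12(\partial_\psi-\partial_\delta),\qquad \partial_y=\tfrac12(\partial_\psi+\partial_\delta),\qquad dx\wedge dy=2\,d\psi\wedge d\delta .
$$

By (1), the function $S=2h(\psi)\sin\delta$ satisfies $S_x=-p$ and $S_y=q$. Writing $a=S_{xx}$, $b=S_{xy}$, $c=S_{yy}$, we get

$$
dp=-a\,dx-b\,dy,\qquad dq=b\,dx+c\,dy. \tag{2}
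$$

All we need to know about $a,b,c$ is that they are continuous and bounded, and that

$$
b=\tfrac12(h+h'')\sin\delta>0 .
$$

A reflection is determined by either of its lines. Since $b>0$, each of $(x,p)$ and $(y,q)$ is therefore a global $C^1$ coordinate system. In the coordinates $(x,p)$, the map $T$ is a $C^1$ diffeomorphism with the twist property $\partial y/\partial p=-1/b<0$. It preserves the ends of $\mathbf A$ and the form

$$
dp\wedge dx=b\,dx\wedge dy=dq\wedge dy .
$$

We write $d\mu=b\,dx\,dy$ for the corresponding finite invariant measure.

By Birkhoff's theorem, every rotational invariant curve is a Lipschitz graph $y=f(x)$, where $f(x+2\pi)=f(x)+2\pi$. On this curve $T$ acts by $x\mapsto f(x)$. Hence $f$ is an increasing homeomorphism of $\mathbb R$.

## 3. The integral inequality

Call a tangent vector $\zeta$ to $\mathbf A$ *positive* if $dx(DT^k\zeta)>0$ for all $k\in\mathbb Z$.

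**Every point $z$ of a rotational invariant curve carries a positive vector.** Indeed, let $\zeta$ be a limit of unit secant vectors from $z$ to points of the curve that approach $z$ from the right. The diffeomorphism $T$ preserves the order on the curve. So $DT^k\zeta$ is a positive multiple of such a limit at $T^kz$. Its $x$-component is positive because the graph is Lipschitz.

**Lemma 1.** *Let $\mathcal D\subset\mathbf A$ be a $T$-invariant open set, almost every point of which carries a positive vector. For $\Phi\in C^1(\mathbb R)$ put*

$$
P=\Phi(p),\qquad Q=\Phi(q),\qquad K=Q-P .
$$

*Then, with $\mathcal D$ oriented by $dx\wedge dy$,*

$$
\int_{\mathcal D}K_xK_y\,dx\wedge dy\ \le\ \int_{\mathcal D}dQ\wedge dP. \tag{3}
$$

*Proof.* Put $\xi=\Phi'(p)$ and $\eta=\Phi'(q)=\xi\circ T$, and let

$$
E=a\xi^2+2b\xi\eta+c\eta^2 .
$$

By (2), we have $dQ\wedge dP=\xi\eta(ac-b^2)\,dx\wedge dy$ and

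$$
K_xK_y=(a\xi+b\eta)(b\xi+c\eta)=bE+\xi\eta(ac-b^2).
$$

Therefore

$$
\boxed{\,K_xK_y\,dx\wedge dy=E\,b\,dx\wedge dy+dQ\wedge dP.\,}\tag{4}
$$

It remains to prove the Hopf-type inequality $\int_{\mathcal D}E\,d\mu\le0$. Let $\zeta$ be a positive vector at $z$, and put

$$
\zeta_k=DT^k\zeta,\qquad
\omega_k=\frac{dp(\zeta_k)}{dx(\zeta_k)},\qquad
\nu_k=\frac{dy(\zeta_k)}{dx(\zeta_k)}=\frac{dx(\zeta_{k+1})}{dx(\zeta_k)}>0 .
$$

Note that $\omega_{k+1}=dq(\zeta_k)/dy(\zeta_k)$. With all functions evaluated at $T^kz$, formula (2) gives

$$
\omega_k=-a-b\nu_k,\qquad \omega_{k+1}=c+b/\nu_k .
$$

Since $b$ and $\nu_k$ are positive, it follows that $-\sup|c|\le\omega_k\le\sup|a|$ for all $k$, and that

$$
\eta^2\omega_{k+1}-\xi^2\omega_k=a\xi^2+c\eta^2+b\,(\nu_k\xi^2+\eta^2/\nu_k)\ \ge\ E .
$$

The left side telescopes, because $\eta=\xi\circ T$. Hence

$$
\sum_{k=0}^{N-1}E(T^kz)\le C
$$

for almost every $z\in\mathcal D$, with $C$ independent of $z$ and $N$. Integrating against the invariant measure gives $N\int_{\mathcal D}E\,d\mu\le C\mu(\mathcal D)$. Divide by $N$ and let $N\to\infty$. ∎

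## 4. The curve of 4-periodic orbits

Now let $\gamma$ and $\alpha$ be as in the Theorem, with the origin at the centre of symmetry. Then $h$ is $\pi$-periodic. So the half-turn $\sigma(x,y)=(x+\pi,y+\pi)$ preserves $p$ and $q$ and commutes with $T$. It has the square root

$$
R(x,y)=(y,\,x+\pi),\qquad\text{that is,}\qquad R(\psi,\delta)=\left(\psi+\tfrac\pi2,\ \tfrac\pi2-\delta\right).
$$

The next lemma says that the orbits on $\alpha$ are parallelograms (compare [4, Theorem 4.1]).

**Lemma 2.**

1. *On $\alpha$ we have $T=R$, $\ p\circ R=q$ and $q\circ R=p$.*
2. *The curve $\alpha$ is a $C^2$ graph over $\psi$ inside the annulus $\{0<\delta<\pi/2\}$, and $R$ exchanges its two sides in this annulus.*

*Proof.* Work in the strip and write $\alpha$ as $y=f(x)$. By hypothesis, the fourth iterate of $f$ is $f^4(x)=x+2\pi$.

For any point $z$, put $x_k=x(T^kz)$. Each side of $\alpha$ is $T$-invariant. So if $z$ lies below $\alpha$, then $x_{k+1}<f(x_k)$ for all $k$. As $f$ is increasing, this gives $x_4<f^4(x_0)=x_0+2\pi$. Above $\alpha$ the inequalities are reversed. Thus

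$$
\alpha=\{z:\ x_4=x_0+2\pi\}.
$$

This set is $\sigma$-invariant, so $f(x+\pi)=f(x)+\pi$. Consequently the increasing map $g(x)=f^2(x)-\pi$ satisfies $g\circ g=\mathrm{id}$. An increasing involution is the identity, so $f^2(x)=x+\pi$.

On $\alpha$ we now have $T(x,f(x))=(f(x),x+\pi)$, that is, $T=R$. Also $p\circ T=q$ and $q\circ T=p\circ T^2=p\circ\sigma=p$ there. This proves the first claim.

Since $R\alpha=\alpha$, both $\delta$ and $\pi/2-\delta$ are positive on $\alpha$. The function $p+q=2h(\psi)\cos\delta$ is $R$-invariant on $\alpha$, which means that

$$
\tan\delta=h(\psi)/h(\psi+\tfrac\pi2)\quad\text{on }\alpha .
$$

As $\alpha$ winds around the cylinder, it is the whole $C^2$ graph defined by this equation. Finally, $R$ preserves $\alpha$ and exchanges the circles $\delta=0$ and $\delta=\pi/2$. So it exchanges the two sides of $\alpha$. ∎

## 5. Proof of the Theorem

Every point of $\mathcal A$ lies on a rotational invariant curve, and so carries a positive vector. Apply Lemma 1 with $\mathcal D=\mathcal A$, $P=p^2$ and $Q=q^2$. By (1),

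$$
K=q^2-p^2=v(\psi)\sin2\delta,\qquad\text{where } v=(h^2)'\in C^1 .
$$

**Step 1: the right side of (3) vanishes.** The functions $P$ and $Q$ are $C^1$ up to the boundary of $\mathcal A$. Stokes' theorem gives

$$
2\int_{\mathcal A}dQ\wedge dP=\int_{\partial\mathcal A}(Q\,dP-P\,dQ).
$$

(This formula extends from smooth to $C^1$ functions by approximation.) On the circle $\delta=0$ we have $P=Q$, so this circle contributes nothing. On $\alpha$, the orientation-preserving shift $\psi\mapsto\psi+\pi/2$ exchanges $P$ and $Q$, by Lemma 2. So the integral over $\alpha$ equals its own negative and vanishes too.

Since $4K_xK_y=K_\psi^2-K_\delta^2$, inequality (3) becomes

$$
\iint_{\mathcal A}\bigl(v'^2\sin^22\delta-4v^2\cos^22\delta\bigr)\,d\psi\,d\delta\ \le\ 0. \tag{5}
$$

**Step 2: doubling the region.** By Lemma 2, $K\circ R=-K$ on $\alpha$. The factor $\sin2\delta$ is $R$-invariant and positive on $\alpha$. Hence

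$$
v(\psi+\tfrac\pi2)=-v(\psi)\quad\text{for all }\psi .
$$

So the integrand of (5) is $R$-invariant, as is the measure $d\psi\,d\delta$. By Lemma 2, the sets $\mathcal A$, $\alpha$ and $R\mathcal A$ partition the annulus $\{0<\delta<\pi/2\}$. The integral over this annulus is therefore twice the integral in (5). Both $\sin^22\delta$ and $\cos^22\delta$ have integral $\pi/4$ over $[0,\pi/2]$, so

$$
\int_0^{2\pi}\bigl(v'^2-4v^2\bigr)\,d\psi\ \le\ 0. \tag{6}
$$

**Step 3: Wirtinger's inequality.** The function $v=(h^2)'$ is $\pi$-periodic with mean zero. So its Fourier coefficients $\hat v_m$ vanish for $|m|\le1$. By Parseval's identity, (6) says that

$$
\sum_{|m|\ge2}(m^2-4)\,|\hat v_m|^2\le0 .
$$

Thus only $\hat v_{\pm2}$ can be nonzero, and

$$
h^2=A+B\cos2\psi+B'\sin2\psi=\langle M\mathbf n(\psi),\mathbf n(\psi)\rangle
$$

for constants $A,B,B'$ and a symmetric matrix $M$. This matrix is positive definite because $h>0$. So $h=|M^{1/2}\mathbf n|$ is the support function of the image of the unit disc under $M^{1/2}$, and $\gamma$ is an ellipse. ∎

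## 6. Complements

Nothing in this section is needed for the proof above.

**Weaker hypotheses.** The foliation was used only to produce a positive vector at almost every point of $\mathcal A$.

Positivity may also be tested with the arclength $s$ of the reflection point in place of $x$. To see this, consider a chord $\gamma(s_1)-\gamma(s)=\ell\,\mathbf n'(y)$ that meets $\gamma$ at angles $\delta$ and $\delta_1$. Differentiating and pairing with $\mathbf n(y)$ gives

$$
\ell\,dy=\sin\delta\,ds+\sin\delta_1\,ds_1 .
$$

So if $ds(DT^k\zeta)>0$ for all $k$, then $\zeta$ is positive.

Our proof therefore also gives [4, Theorem 3.2]. There the foliation is replaced by a measurable invariant field of oriented tangent lines on which $dx>0$, or on which $ds>0$. Measurability turns out to be unnecessary.

The foliation can likewise be replaced by the assumption that almost every orbit in $\mathcal A$ locally maximizes length. By [5, Theorem 1.1], such an orbit has a positive Jacobi field, that is, a vector with $ds(DT^k\zeta)>0$ for all $k$.

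**The circle.** The choice $\Phi(p)=p$ in Lemma 1 gives Bialy's theorem [2]. Suppose all of $\mathbf A$ is foliated by rotational invariant curves, with no symmetry assumed. Since $p=q$ on both boundary circles, the right side of (3) vanishes for $\mathcal D=\mathbf A$. Now $K=2h'(\psi)\sin\delta$, so (3) reads

$$
\int_0^{2\pi}(h''^2-h'^2)\,d\psi\le0 .
$$

Hence $h$ is a trigonometric polynomial of degree at most one, and $\gamma$ is a circle.

The two rigidity theorems are thus the cases $\Phi(p)=p^m$, $m=1,2$, of one inequality. In both, $K$ is a function of $\psi$ times $\sin m\delta$. This is why Wirtinger's functional appears, and why its constant is $m^2$.
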